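\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Beta}{Beta}

\title{Average-Case Analysis of Scapegoat Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scapegoat tree with balance parameter $\alpha\in(1/2,1)$ built from a uniformly random permutation of $n$ keys. Its average-case analysis was left open by Galperin and Rivest in 1993. We show that the number of keys rebuilt by a single insertion has bounded moments of every order, and we find the order of the expected total rebuilding cost for every $\alpha$. This cost is $\Theta(n)$ if $\alpha<e^{-1/2}$ and $\Theta(n/\sqrt{\log n})$ if $\alpha=e^{-1/2}$. It is $\Theta(n^{\gamma}(\log n)^{-3/2})$, with an explicit $\gamma\in(0,1)$, if $e^{-1/2}<\alpha<\alpha^*\approx0.793$, and it is bounded if $\alpha\ge\alpha^*$. We also determine the asymptotic search cost and height, which change behaviour at the first and the second threshold respectively.
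\end{abstract}

\section{Introduction}

A \emph{binary search tree} built by inserting $n$ keys in uniformly random order is fairly well balanced. A typical key has depth about $2\log n$ \cite{hibbard}. Devroye \cite{devroye} proved that the height divided by $\log n$ converges in probability to $c^*=4.311\ldots$, the solution larger than $2$ of $c\log(2e/c)=1$. Other insertion orders can produce linear height, and rebalancing schemes are designed to prevent this.

The behaviour of such schemes on random input is much less well understood than their worst case; see \cite[Section~6.2.3]{knuth}. The standard tool is \emph{fringe analysis}, introduced by Yao \cite{yao} for $2$--$3$ trees and applied by Poblete and Munro \cite{poblete} to trees that are rebalanced only near their leaves. It relies on the small subtrees at the bottom of the tree evolving according to a closed, finite system of rules.

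\emph{Scapegoat trees} were introduced by Galperin and Rivest \cite{gr}. A closely related structure had been found earlier by Andersson \cite{and89,and99}, and both use \emph{partial rebuilding} \cite{overmars}. A scapegoat tree stores no balance information in its nodes. When a new key lands deeper than $\log_{1/\alpha}n$, the algorithm climbs to an unbalanced ancestor, the \emph{scapegoat}, and rebuilds its whole subtree. The height is always logarithmic, and any $n$ insertions cause $O(n\log n)$ rebuilding work. The structure has become textbook material \cite[Chapter~8]{morin}.

Galperin and Rivest reported good experimental performance on random input, and left as an open problem the average-case analysis when all permutations of the keys are equally likely. We know of no subsequent analysis. Fringe analysis does not apply, since a rebuild can have any size and is triggered by a condition involving the whole tree. In this paper we solve the problem for every value of $\alpha$: we find the rebuilding cost up to constant factors, and the search cost and height asymptotically.

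\subsection{Notation}

Logarithms are natural unless a base is shown, and $x_+:=\max(x,0)$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They may depend on $\alpha$ and on the fixed parameters of the statement being proved. We write $a_n\asymp b_n$ if $\kappa b_n\le a_n\le Cb_n$ for all large $n$.

A binary search tree with $n$ keys has $n$ internal nodes, which we call \emph{key nodes}, and $n+1$ external nodes, which we call \emph{gaps}. For a node $v$ of either kind, $d(v)$ is its depth, the root having depth $0$. The subtree rooted at $v$ has $s(v)$ keys and $w(v)=s(v)+1$ gaps. For a tree $T$ and a function $\varphi$ on the integers we set
\[
\langle T,\varphi\rangle:=\sum_{\text{gaps }g\text{ of }T}\varphi(d(g)),\qquad \nabla\varphi(d):=\varphi(d+1)-\varphi(d).
\]

\subsection{Description of the Model}\label{sec:model}

Fix $\alpha\in(1/2,1)$ and put
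\[
c:=\frac1{\log(1/\alpha)}>\frac1{\log2},\qquad h(n):=\lfloor c\log n\rfloor .
\]
A key node $v$ is \emph{unbalanced} if one of its two subtrees has more than $\alpha s(v)$ keys. A tree is \emph{perfectly balanced} if, at every key node, the sizes of the two subtrees differ by at most one.

In a uniformly random permutation, the rank of the $n$th key among the first $n$ is uniform and independent of the earlier ranks. So we start from a single gap $T_0$ and form $T_n$ from $T_{n-1}$ as follows.
\begin{enumerate}[(i)]
\item Choose one of the $n$ gaps uniformly at random, and replace it by a key node $v_0$ with two gaps. Call the result $T_n^+$.
\item If $d(v_0)\le h(n)$, set $T_n:=T_n^+$ and $S_n:=0$.
\item Otherwise, let $v_1,v_2,\ldots$ be the parent, grandparent, and so on, of $v_0$, and let $s_j:=s(v_j)$ in $T_n^+$. The scapegoat $v_i$ is the first unbalanced node in this list. Form $T_n$ by replacing the subtree of $v_i$ with a perfectly balanced tree on the same keys, and set $S_n:=s_i$.
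\end{enumerate}
In step (iii), let $\ell\ge0$ be the largest index such that
\begin{equation}\label{eq:chain}
s_{j-1}\le\alpha s_j\qquad\text{for all }1\le j\le\ell .
\end{equation}
Then $s_j\ge\alpha^{-j}$ for $j\le\ell$, so $\ell\le c\log n<d(v_0)$. Thus $v_{\ell+1}$ exists, and it is unbalanced. Hence the scapegoat exists, $1\le i\le\ell+1$, and
\begin{equation}\label{eq:size}
\alpha^{-(i-1)}\le S_n<s_\ell/\alpha .
\end{equation}

\begin{rmq}
Some implementations, such as that of \cite{morin}, take $v_{\ell+1}$ as the scapegoat. We use only that $v_i$ is unbalanced and $i\le\ell+1$, so all our results hold for that version too.
\end{rmq}

\subsection{Quantities of Interest}

We study the following quantities.
\begin{enumerate}
\item The \emph{rebuilding cost} $W_n:=S_1+\dots+S_n$ and the number of rebuilds $K_n:=\#\{m\le n:S_m>0\}$. Finding the scapegoat and rebuilding its subtree take time proportional to $S_m$ \cite{gr}.
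\item The depth $D_n$ of a uniformly chosen gap of $T_n$, which is the cost of an unsuccessful search. The expected depth of a uniformly chosen key is $(1+1/n)\E D_n-2$, so successful searches need no separate treatment.
\item The \emph{height} $H_n$, that is, the largest depth of a key node of $T_n$.
\end{enumerate}
The \emph{slack} of depth $d$ at time $n\ge1$ is $y_n(d):=h(n)+1-d$, and we set $Y_n:=y_n(D_n)$.

The following informal picture explains the results; it is not used in the proofs. On the time scale $\log n$, the depth of a typical gap grows at speed $2$ and the largest depth at speed $c^*$, while the barrier $h(n)$ moves at speed $c$. If $c<2$, the whole tree presses against the barrier. If $2<c<c^*$, only rare branches reach it, and if $c>c^*$ it eventually outruns them all. The difficulty is that the scapegoat might lie far above the new key, so that one deep insertion rearranges much of the tree.

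\subsection{Parameter Regimes and Overview of Results}

For $c\ge2$ define
\[
\gamma:=c-1-c\log(c/2).
\]
This is decreasing in $c$, equals $1$ at $c=2$, and equals $0$ at $c=c^*$. These two values of $c$ correspond to $\alpha=e^{-1/2}\approx0.607$ and $\alpha^*:=e^{-1/c^*}\approx0.793$. Our results are summarised below.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
 & order of $\E W_n$ and $\E K_n$ & $\E D_n$ & limit of $H_n/\log n$\\ \hline
$c<2$ & $n$ & $c\log n+O(1)$ & $c$\\
$c=2$ & $n(\log n)^{-1/2}$ & $2\log n-(2+o(1))\sqrt{(\log n)/\pi}$ & $2$\\
$2<c<c^*$ & $n^\gamma(\log n)^{-3/2}$ & $2\log n+\mathrm{const}+o(1)$ & $c$\\
$c\ge c^*$ & $1$ & $2\log n+\mathrm{const}+o(1)$ & $c^*$
\end{tabular}
\end{center}
For example, $\gamma\approx0.949$ when $\alpha=2/3$, and $\gamma\approx0.555$ when $\alpha=3/4$.

\medskip\noindent{\bf Section~\ref{sec:single}:} We analyse a single rebuild, for arbitrary $\alpha$.
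\begin{itemize}
\item Theorem~\ref{th:moments} bounds every moment of $S_n$ in terms of the number of gaps near the barrier. This is the main step of the paper.
\item The proof uses a new potential function. It is built on the classical description of a random search tree by random weights on its gaps \cite{devroye,ckmr,egw}.
\end{itemize}
{\bf Section~\ref{sec:sub}:} We prove the results on rebuilding and search costs for $c<2$ (Theorem~\ref{th:sub}).

\medskip\noindent{\bf Section~\ref{sec:super}:} We do the same for $c\ge2$ (Theorem~\ref{th:super}).
\begin{itemize}
\item The test functions we use refine the martingale of Jabbour-Hattab \cite{jabbour}, and contain the kernel of the ballot theorem for Poisson processes \cite{takacs}.
\item The power $3/2$ has the same origin as in the work of Reed \cite{reed} on the height of random search trees, and of Addario-Berry and Reed \cite{abr} on branching random walks.
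\end{itemize}
{\bf Section~\ref{sec:height}:} We determine the height (Theorem~\ref{th:height}). Devroye's theorem, quoted above, is used only here. The rest of the paper is self-contained.

\subsection{Open Problems}

We do not determine the constant factors in $\E W_n$. Because $h(n)$ is rounded, we expect them to be periodic functions of $c\log n$ when $c<c^*$. We also do not treat deletions, or the alternative rule of \cite{and99,gr} which selects the lowest ancestor that is too tall for its size. That rule need not satisfy $i\le\ell+1$, so the proof of Theorem~\ref{th:moments} does not apply to it.

\section{Analysis of a Single Rebuild}\label{sec:single}

The main result of this section is the following.

\begin{theorem}[Moments of the Rebuild Size]\label{th:moments}
For every $\alpha\in(1/2,1)$, $r\ge1$ and $q\in(0,1)$ there is a constant $C$ such that, for all $n\ge2$,
\[
\E S_n^r\le\frac Cn\sum_{m=1}^{n-1}\E q^{Y_m}.
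\]
In particular, $\sup_n\E S_n^r<\infty$.
\end{theorem}

Thus the expected rebuilding cost of each individual insertion is bounded, without amortisation. Section~\ref{sec:elem} collects elementary facts, including a converse bound. We define the potential in Section~\ref{sec:weights}, estimate it in Section~\ref{sec:potential}, and then prove the theorem.

\subsection{Elementary Properties}\label{sec:elem}

An insertion replaces a uniform gap by two gaps one level deeper. Hence, for any $\varphi$,
\begin{equation}\label{eq:step}
\E\big[\langle T_n^+,\varphi\rangle\mid T_{n-1}\big]=\Big\langle T_{n-1},\ \Big(1-\frac1n\Big)\varphi(\cdot)+\frac2n\,\varphi(\cdot+1)\Big\rangle .
\end{equation}
Call $\varphi$ \emph{admissible} on an interval $I$ of integers if $\nabla\varphi(d+1)\ge\frac12\nabla\varphi(d)$ whenever $d,d+2\in I$. Every nondecreasing convex function is admissible.

\begin{lemma}\label{lem:det}
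The following hold for all $n\ge1$.
\begin{enumerate}[(a)]
\item Every gap of $T_n$ has nonnegative slack. A rebuild at step $n$ requires the chosen gap to have slack $0$ in $T_{n-1}$. So $S_1=0$, and $\Prob(S_n>0)\le\Prob(Y_{n-1}=0)$ for $n\ge2$.
\item If $S_n>0$, the depth $d$ of any gap of the rebuilt subtree, before or after rebuilding, satisfies $-1\le y_n(d)\le c\log S_n$.
\item If $S_n>0$ and $\varphi$ is admissible on an interval containing the depths of these gaps before rebuilding, then $\langle T_n,\varphi\rangle\le\langle T_n^+,\varphi\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual exchange argument for path length \cite[Section~5.3.1]{knuth}. Suppose that a tree has deepest gaps at depth $e'$, and another gap at depth $e\le e'-2$. Remove a key node whose two gaps have depth $e'$, and put it in the gap at depth $e$. This changes $\langle\cdot,\varphi\rangle$ by $\chi(e)-\chi(e'-1)$, where $\chi(d):=2\varphi(d+1)-\varphi(d)$. Since $\nabla\chi(d)=2\nabla\varphi(d+1)-\nabla\varphi(d)$, the change is at most $0$ for admissible $\varphi$.

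An exchange reduces the sum of the depths of the gaps and does not enlarge their range. So repeated exchanges lead to a tree whose gaps lie on at most two consecutive levels. By the identity $\sum_g2^{-d(g)}=1$, the depths in such a tree are determined by the number of gaps. A perfectly balanced tree is of this kind, which proves (c).

We prove (a) by induction, the case $n=1$ being clear. We have $d(v_0)\le h(n-1)+1\le h(n)+1$. If $d(v_0)\le h(n)$ there is nothing to show. Otherwise both inequalities are equalities, and the children of $v_0$ are the only gaps of depth $h(n)+2$. If the subtree of $v_i$ had no gap of depth at most $h(n)$, its two subtrees would have $2^{i-1}$ and $2^{i-1}-1$ keys, and $v_i$ would not be unbalanced. So there is an exchange, and it removes both gaps of depth $h(n)+2$. This proves (a).

Finally, $d(v_i)=h(n)+1-i$, so gaps below that position have slack at most $i-1$. Now (b) follows from \eqref{eq:size}.
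\end{proof}

\begin{lemma}\label{lem:converse}
For every integer $L\ge0$ there is $\kappa>0$ such that $\E[W_{2n}-W_n]\ge\kappa\, n\,\Prob(Y_n\le L)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $j:=L+\lceil c\log2\rceil$, and regard each gap of $T_n$ as an interval of key values. Call it \emph{tall} if exactly $j+1$ of the next $n$ keys fall in it, in increasing order. This event is independent of $T_n$, and its probability tends to $2^{-j-2}/(j+1)!$.

Let $g$ be a tall gap of slack at most $L$. If no rebuild during steps $n+1,\dots,2n$ involved a gap contained in $g$, then $T_{2n}$ would have a key at depth $d(g)+j>h(2n)$, contradicting Lemma~\ref{lem:det}(a). A rebuild of size $S$ involves $S+1\le2S$ gaps. So $2(W_{2n}-W_n)$ is at least the number of tall gaps of slack at most $L$. Take expectations.
\end{proof}

\subsection{Description of the Weights and the Potential}\label{sec:weights}

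Given a tree $T$, give its gaps independent standard exponential weights, and normalise these to have sum one. Let $\mu(v)$ be the total weight of the gaps in the subtree of $v$. For a key node $v$ with children $v',v''$, let $P_v:=\mu(v')/\mu(v)$. We use three standard facts about the Dirichlet distribution.
\begin{enumerate}[(D1)]
\item The variables $P_v$ are independent, and $P_v\sim\Beta(w(v'),w(v''))$.
\item Choose a gap $g$ with probability $\mu(g)$, insert a key there, and divide $\mu(g)$ between the two new gaps in an independent uniform proportion. Then $g$ is uniformly distributed and, given $g$, the new weights have the law prescribed above for the new tree.
\item If $X$ is the proportion of the total weight of $w$ gaps that is carried by $u\ge1$ of them, and $a\ge1$, then
\[
\E X^a=\frac{\Gamma(u+a)\Gamma(w)}{\Gamma(u)\Gamma(w+a)}\le\Big(\frac{u+a}w\Big)^a,\qquad
\E\log X\ge\log\frac uw-\frac1u .
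\]
\end{enumerate}
The last inequality holds because $\E\log X=\psi(u)-\psi(w)$, where $\psi=\Gamma'/\Gamma$ satisfies $\log x-1/x\le\psi(x)\le\log x$.

Fix $r\ge1$ and $q\in(0,1)$. For a parameter $\beta>0$, put $a:=r+\alpha\beta$ and
\[
Q(p):=\alpha^{-r}\bigg[\Big(\frac p\alpha\Big)^{\alpha}\Big(\frac{1-p}{1-\alpha}\Big)^{1-\alpha}\bigg]^\beta
=\alpha^{-a}\,p^{a-r}\Big(\frac{1-p}{1-\alpha}\Big)^{(1-\alpha)\beta}.
\]
The expression in square brackets is at most $1$, with equality only at $p=\alpha$. Let $\eta$ be the supremum of $\E Q(P)$ over $P\sim\Beta(w',w'')$, for positive integers $w',w''$ with $|w'-w''|\le1$.

We claim that $\eta\to0$ as $\beta\to\infty$. For each fixed pair $(w',w'')$ this follows from dominated convergence. When $w'+w''$ is large, $P$ is concentrated near $1/2\ne\alpha$ by Chebyshev's inequality, which gives uniformity.

Set $\delta:=(2\alpha-1)^2/6$ and $\rho:=2(2\alpha)^{-a}$. We fix $\beta$ so large that
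\begin{equation}\label{eq:beta}
\eta\le\frac\delta{12},\qquad \rho<1,\qquad \frac{3\rho}{1-\rho}<\frac\delta2,\qquad \alpha^a\le q .
\end{equation}
Define $A(g):=3$ for a gap $g$, and for a key node $v$ with children $v',v''$ define
\[
A(v):=1+(2P_v-1)^2+Q(P_v)A(v')+Q(1-P_v)A(v'').
\]
The \emph{potential} of $T$ is
\[
\Phi(T):=\E_\mu\sum_v\omega(v)A(v),\qquad\text{where }\ \omega(v):=\big(\alpha^{-d(v)}\mu(v)\big)^a .
\]
The sum is over all nodes, including gaps, and $\E_\mu$ averages over the weights only.

\begin{rmq}
The factor $\omega(v)$ is large when $v$ is too heavy for its depth. The factors $Q$ detect long paths whose split ratios are all close to $\alpha$. These are the two ways in which a large rebuild can arise. The term $(2P_v-1)^2$ drops when $v$ is the scapegoat, and this pays for the other effects of the rebuild.
\end{rmq}

\subsection{Estimates for the Potential}\label{sec:potential}

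We first show that the potential dominates the moment we want, and then that it grows slowly.

\begin{lemma}\label{lem:dominate}
For $n\ge2$ we have $\E[S_n^r\mid T_{n-1}]\le C\,\Phi(T_{n-1})/n$.
\end{lemma}

\begin{proof}
Let $g$ be a gap of $T_{n-1}$ with $d(g)>h(n)$. Let $v_j$, $s_j$ and $\ell$ be as in Section~\ref{sec:model} for an insertion at $g$, identifying $v_0$ with $g$. In $T_{n-1}$, the subtree of $v_j$ has exactly $s_j$ gaps. Put $X_j:=\mu(v_{j-1})/\mu(v_j)$ and
\[
Z_g:=\omega(v_\ell)\prod_{j=1}^\ell Q(X_j)
=\alpha^{-ad(g)}\,\mu(g)^{a-r}\,\mu(v_\ell)^r\prod_{j=1}^\ell\Big(\frac{1-X_j}{1-\alpha}\Big)^{(1-\alpha)\beta}.
\]
Expanding the recursion for $A(v)$ gives a sum of nonnegative terms, with a separate term for each gap below $v$. Hence $\Phi(T_{n-1})\ge\sum_g\E_\mu Z_g$.

By \eqref{eq:chain}, $s_j-s_{j-1}\ge(1-\alpha)s_j\ge(1-\alpha)\alpha^{-j}$ for $1\le j\le\ell$. So (D3) gives
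\[
\E_\mu\log(1-X_j)\ge\log(1-\alpha)-\frac{\alpha^j}{1-\alpha}.
\]
Since $\alpha^{-d(g)}>n$, two more applications of (D3) give
\[
\E_\mu\log Z_g\ge a\log n-(a-r)(\log n+1)+r\Big(\log\frac{s_\ell}n-1\Big)-\beta\sum_{j\ge1}\alpha^j= r\log s_\ell-C .
\]
By Jensen's inequality, $\E_\mu Z_g\ge\kappa s_\ell^r$. The gap $g$ is chosen with probability $1/n$, and then $S_n<s_\ell/\alpha$ by \eqref{eq:size}. Summing over $g$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:insert}
For $n\ge2$ we have $\E\Phi(T_n^+)\le\E\Phi(T_{n-1})+C\,\E q^{Y_{n-1}}$.
\end{lemma}

\begin{proof}
Couple the weights of $T_{n-1}$ and $T_n^+$ as in (D2). Let $g$ be the chosen gap and $U$ the uniform proportion. The values of $\omega$ at the old nodes do not change. The sum $\sum_v\omega(v)A(v)$ over the old nodes is an affine function of $A(g)$, whose nonnegative coefficient is independent of $U$. The value $A(g)=3$ is replaced by
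\[
1+(2U-1)^2+3Q(U)+3Q(1-U),
\]
whose mean is at most $2+6\eta\le3$. So the old nodes contribute no increase in expectation.

Suppose that $g$ has slack $y$ in $T_{n-1}$. By (D3), each of the two new gaps contributes at most
\[
3\,\alpha^{-a(h(n-1)+2-y)}\Big(\frac{1+a}{n+1}\Big)^a\le C\alpha^{ay}\le Cq^y .
\]
As $g$ is uniform, $y$ has the law of $Y_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:rebuild}
We have $\Phi(T_n)\le\Phi(T_n^+)+C\,\mathbf 1_{\{S_n>0\}}$.
\end{lemma}

\begin{proof}
Suppose that $S:=S_n>0$. Let $u$ be the position of the scapegoat and $w:=S+1$. If the children of $u$ have $w'$ and $w''$ gaps, then
\[
\E_\mu(2P_u-1)^2=\frac{(w'-w'')^2+w}{w(w+1)} .
\]
Before the rebuild $|w'-w''|>(2\alpha-1)S+1$, and afterwards $|w'-w''|\le1$. So this expectation drops by at least $(2\alpha-1)^2S^2/((S+1)(S+2))\ge\delta$.

In the new subtree, (D1) and induction from the gaps upwards give $\E_\mu A(v)\le3$ for every $v$, because $2+6\eta\le3$. The last two terms in the definition of $A(u)$ therefore have total mean at most $6\eta$ after the rebuild, and they were nonnegative before. Hence $\E_\mu A(u)$ drops by at least $\delta-6\eta\ge\delta/2$.

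By (D1), the contribution to $\Phi$ of the nodes not strictly below $u$ has the form $I_0+I_1\,\E_\mu A(u)$. Here $I_0$ and $I_1$ are unaffected by the rebuild, and $I_1\ge\E_\mu\omega(u)$. We discard the old contribution of the nodes strictly below $u$ and obtain
\begin{equation}\label{eq:change}
\Phi(T_n)-\Phi(T_n^+)\le\Big(3\Sigma-\frac\delta2\Big)\E_\mu\omega(u),\qquad
\Sigma:=\sum_{v}\frac{\E_\mu\omega(v)}{\E_\mu\omega(u)},
\end{equation}
where $v$ ranges over the nodes strictly below $u$ in $T_n$.

There are at most $2^j$ such nodes at distance $j$ from $u$, and none unless $2^j<2w$. Each of them has at most $2^{-j}w+1$ gaps. By (D1) and (D3),
\[
\Sigma\le\sum_{j\ge1:\ 2^j<2w}2^j\alpha^{-aj}\Big(2^{-j}+\frac{a+1}w\Big)^a
=\sum_{j\ge1:\ 2^j<2w}\rho^j\Big(1+\frac{(a+1)2^j}w\Big)^a .
\]
Each term is at most $\rho^j(2a+3)^a$. So the right-hand side is bounded, and by dominated convergence it tends to $\rho/(1-\rho)$ as $w\to\infty$. By \eqref{eq:beta}, there is $w_0$ such that the bound in \eqref{eq:change} is negative for $w\ge w_0$. For $w<w_0$ that bound is at most $C$, since $d(u)\le h(n)$ gives
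\[
\E_\mu\omega(u)\le n^a\Big(\frac{w_0+a}{n+1}\Big)^a\le C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moments}]
By Lemma~\ref{lem:det}(a), $\Prob(S_m>0)\le\E q^{Y_{m-1}}$. So Lemmas~\ref{lem:insert} and~\ref{lem:rebuild} give
\[
\E\Phi(T_{n-1})\le\Phi(T_1)+C\sum_{m=1}^{n-2}\E q^{Y_m}.
\]
Apply Lemma~\ref{lem:dominate}. The constant $\Phi(T_1)$ can be absorbed into the sum in the theorem because $Y_1=0$. The last assertion holds because $Y_m\ge0$.
\end{proof}

\section{Analysis of Scapegoat Trees when $c<2$}\label{sec:sub}

In this regime a typical gap stays within bounded distance of the barrier.

\begin{theorem}\label{th:sub}
Suppose that $c<2$. Then $\sup_n\E e^{\theta Y_n}<\infty$ for some $\theta>0$. Moreover,
\[
\E D_n=c\log n+O(1)\qquad\text{and}\qquad \E K_n\asymp\E W_n\asymp n .
\]
\end{theorem}

\begin{proof}
As $c<2$, we may choose $\theta>0$ so small that $\tau:=2e^{-\theta}-1$ satisfies $0<\tau<1-c\theta$. Let $\varphi(d):=e^{-\theta d}$ and $u_n:=\E\langle T_n,\varphi\rangle$. By Lemma~\ref{lem:det}(b), the gaps of a subtree rebuilt at step $n$ contribute at most $2S_n^{1+c\theta}n^{-c\theta}$ to $\langle T_n,\varphi\rangle$. So \eqref{eq:step} and Theorem~\ref{th:moments} give
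\[
u_n\le\Big(1+\frac\tau n\Big)u_{n-1}+Cn^{-c\theta},\qquad\text{whence}\qquad
u_n\le Cn^{\tau}\sum_{m\le n}m^{-\tau-c\theta}\le Cn^{1-c\theta}.
\]
Therefore $\E e^{\theta Y_n}=e^{\theta(h(n)+1)}u_n/(n+1)$ is bounded. The formula for $\E D_n$ follows.

It also follows that $\Prob(Y_n\le L)\ge1/2$ for some $L$ and all $n$. Lemma~\ref{lem:converse} then gives $\E W_n\ge\kappa n$ for large $n$, while Theorem~\ref{th:moments} gives $\E K_n\le\E W_n\le Cn$. Finally, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
(\E W_n)^2\le\E K_n\sum_{m\le n}\E S_m^2,
\end{equation}
and so $\E K_n\ge\kappa n$.
\end{proof}

\section{Analysis of Scapegoat Trees when $c\ge2$}\label{sec:super}

Throughout this section $c\ge2$. We set $z:=c/2$ and, for $n\ge2$,
\[
b_n:=n^{\gamma-1}(\log n)^{-\nu},\qquad\text{where }\ \nu:=\begin{cases}1/2,&c=2,\\ 3/2,&c>2.\end{cases}
\]

\subsection{Main Results}

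\begin{theorem}\label{th:super}
Suppose that $c\ge2$. Then we have the following.
\begin{enumerate}
\item If $c<c^*$, then $\E K_n\asymp\E W_n\asymp n^\gamma(\log n)^{-\nu}$.
\item If $c\ge c^*$, then $\sup_n\E W_n<\infty$. In particular, almost surely only finitely many rebuilds occur.
\item If $c>2$, then $\E D_n-2\log n$ converges to a finite limit.
\item If $c=2$, then $(2\log n-D_n)/\sqrt{2\log n}$ converges in distribution to the absolute value of a standard normal variable, and $\E D_n=2\log n-(2+o(1))\sqrt{(\log n)/\pi}$.
\end{enumerate}
\end{theorem}

The theorem rests on two estimates for the proportion of gaps near the barrier.

\begin{prop}\label{prop:upper}
For all $n\ge2$ and $y\ge0$ we have $\Prob(Y_n=y)\le C(1+y)^2z^yb_n$.
\end{prop}

\begin{prop}\label{prop:lower}
If $c<c^*$, there is $L$ such that $\Prob(Y_n\le L)\ge\kappa b_n$ for all large $n$.
\end{prop}

We construct test functions in Section~\ref{sec:test}, prove the propositions in Sections~\ref{sec:upper} and~\ref{sec:lower}, and deduce the theorem in Section~\ref{sec:deduce}.

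\subsection{Poisson Test Functions}\label{sec:test}

For $\lambda\ge1$ and an integer $k$, write $x:=k-\lambda$. Let $\pi(\lambda,k):=e^{-\lambda}\lambda^k/k!$, with the value $0$ for $k<0$, and let
\[
G(\lambda,k):=\pi(\lambda,k-1)-\pi(\lambda,k)=\frac x\lambda\,\pi(\lambda,k).
\]
Stirling's formula gives
\begin{equation}\label{eq:stirling}
\pi(\lambda,k)\le C\lambda^{-1/2}\ \text{ for all }k,\qquad \pi(\lambda,k)\ge\kappa\lambda^{-1/2}\ \text{ if }|x|\le\sqrt\lambda .
\end{equation}
For $k\ge0$ and $x\ne0$ we also have
\begin{equation}\label{eq:ratio}
\frac{G(\lambda,k-1)}{G(\lambda,k)}=\Big(1+\frac x\lambda\Big)\Big(1-\frac1x\Big)=:R(x).
\end{equation}
Define $\cM_pF(\lambda,k):=(1-p)F(\lambda,k)+pF(\lambda,k-1)$.

\begin{lemma}\label{lem:poisson}
Let $\lambda\ge1$, $0<p\le c/(c+1)$ and $\eps:=p^2(1+x_+)^2$. Then:
\begin{enumerate}[(a)]
\item $\cM_p\pi(\lambda,k)=e^{O(\eps)}\pi(\lambda+p,k)$ for all $k$;
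\item $\cM_pG(\lambda,k)=e^{O(\eps)}G(\lambda+p,k)$ if $x\ge1$;
\item $\cM_pG_+(\lambda,k)\ge e^{-C\eps}G_+(\lambda+p,k)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $k\ge0$, so that $x/\lambda\ge-1$. Part (a) follows by comparing
\[
\frac{\cM_p\pi(\lambda,k)}{\pi(\lambda,k)}=1+\frac{px}\lambda\qquad\text{and}\qquad
\frac{\pi(\lambda+p,k)}{\pi(\lambda,k)}=e^{-p}\Big(1+\frac p\lambda\Big)^k=\exp\Big(\frac{px}\lambda+O(\eps)\Big).
\]
For (b), direct calculation gives
\begin{align*}
\frac{\lambda\,\cM_pG(\lambda,k)}{\pi(\lambda,k)}&=(x-p)\Big(1+\frac{p(x-1)}\lambda\Big)+\frac{p^2(x-1)}\lambda,\\
\frac{\lambda\,G(\lambda+p,k)}{\pi(\lambda,k)}&=(x-p)\,e^{-p}\Big(1+\frac p\lambda\Big)^{k-1}.
\end{align*}
When $x\ge1$ we have $0\le x-1\le x-p$, and both expressions equal $(x-p)\exp(p(x-1)/\lambda+O(\eps))$.

Part (c) follows from (b) if $x\ge1$, and is trivial if $x\le p$. If $p<x<1$, then $k-1<\lambda$, so the second expression is at most $x-p$. On the other hand, $\lambda\,\cM_pG_+(\lambda,k)/\pi(\lambda,k)=(1-p)x\ge x-p$.
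\end{proof}

Set
\[
p_n:=\frac c{n+c-1},\qquad \Pi_n:=\prod_{m=1}^n\frac{m+c-1}m\asymp n^{c-1},
\]
so that $z^{h(n)}/\Pi_n\asymp n^{-\gamma}$. Fix a time $N\ge2$, an integer $\Lambda\ge1$ and an integer $\sigma$. For $1\le n\le N$ define
\[
\lambda_n:=\Lambda+\sum_{m=n+1}^Np_m,\qquad k(d):=\Lambda+\sigma+y_N(d),\qquad x_n(d):=k(d)-\lambda_n .
\]
Since $\sum_{m=n+1}^Np_m=c\log(N/n)+O(1)$, there is an integer $B$ depending only on $c$ such that
\begin{equation}\label{eq:B}
|x_n(d)-y_n(d)-\sigma|\le B,\qquad \lambda_n\ge\kappa\,(1+\log(N/n)).
\end{equation}
Given $F\in\{\pi,G,G_+\}$, put
\[
\varphi_n(d):=z^dF(\lambda_n,k(d)),\qquad U_n:=\frac{\langle T_n,\varphi_n\rangle}{\Pi_n},\qquad U_n^+:=\frac{\langle T_n^+,\varphi_n\rangle}{\Pi_n}.
\]
By \eqref{eq:step}, for $2\le n\le N$,
\begin{equation}\label{eq:U}
\E[U_n^+\mid T_{n-1}]=\frac1{\Pi_{n-1}}\sum_{\text{gaps }g\text{ of }T_{n-1}}z^{d(g)}\,\cM_{p_n}F\big(\lambda_n,k(d(g))\big).
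\end{equation}
As $\lambda_{n-1}=\lambda_n+p_n$, Lemma~\ref{lem:poisson} compares this with $U_{n-1}$. The error $\eps$ at step $n$ is at most $Cn^{-2}(\log n+\sigma_+)^2$. So the product of all the error factors is bounded above and below by positive constants depending only on $c$ and $\sigma_+$.

At the final time, whenever $F$ is nonnegative on the relevant range, we have
\begin{equation}\label{eq:final}
\E U_N\asymp N^{1-\gamma}\,\E\big[z^{-Y_N}F(\Lambda,\Lambda+\sigma+Y_N)\big].
\end{equation}
This holds for all $N\ge2$, with constants depending only on $c$.

\subsection{Upper Bound near the Barrier}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $F=\pi$ if $c=2$, and $F=G$ if $c>2$. We claim that, for a sufficiently large constant $\sigma=\sigma(c)$, each $\varphi_n$ is admissible on the depths $d\le h(n)+2$. On these depths $x:=x_n(d)\ge\sigma-B-1$, by \eqref{eq:B}.

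If $c=2$, then $\nabla\varphi_n(d)=G(\lambda_n,k(d))>0$. The claim follows from \eqref{eq:ratio}, because $R(x)\ge1/2$ for $x\ge2$.

If $c>2$, then $\varphi_n(d+1)=zR(x)\varphi_n(d)$, and
\[
\frac{R(x-1)}{R(x)}=\Big(1-\frac1{\lambda_n+x}\Big)\Big(1-\frac1{(x-1)^2}\Big).
\]
So for large $x$, uniformly in $\lambda_n$, we have $zR(x)\ge(1+z)/2>1$ and $zR(x-1)-1\ge\frac12(zR(x)-1)$. Hence
\[
\nabla\varphi_n(d+1)=\varphi_n(d+1)\big(zR(x-1)-1\big)\ge\tfrac12\varphi_n(d)\big(zR(x)-1\big)=\tfrac12\nabla\varphi_n(d),
\]
which proves the claim.

Lemma~\ref{lem:det}(c) now gives $U_n\le U_n^+$. By \eqref{eq:U} and Lemma~\ref{lem:poisson}(a),(b), it follows that $\E U_N\le CU_1$. The two gaps of $T_1$ have $x_1(1)\le\sigma+B$, so \eqref{eq:stirling} and \eqref{eq:B} give $U_1\le C(\log N)^{-\nu}$. None of these constants depends on $\Lambda$.

Given $y\ge0$, choose $\Lambda:=(y+\sigma)^2$. Then $F(\Lambda,\Lambda+\sigma+y)\ge\kappa(y+\sigma)^{-2}$ by \eqref{eq:stirling}. Keeping only the event $\{Y_N=y\}$ in \eqref{eq:final} proves the proposition.
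\end{proof}

With $q:=1/(2z)$, Proposition~\ref{prop:upper} gives $\E q^{Y_n}\le Cb_n$. The sum $\sum_{2\le m\le n}b_m$ has order $nb_n$ if $\gamma>0$, and is bounded if $\gamma\le0$. Theorem~\ref{th:moments} therefore shows that, for every $r\ge1$,
\begin{equation}\label{eq:mom}
\E S_n^r\le\begin{cases}C_r\,b_n,&2\le c<c^*,\\ C_r/n,&c\ge c^*.\end{cases}
\end{equation}

\subsection{Lower Bound near the Barrier}\label{sec:lower}

Here we choose test functions that only large rebuilds can decrease, and control those rebuilds by \eqref{eq:mom}. We need the estimate
\begin{equation}\label{eq:conv}
\sum_{n=2}^N\frac{\lambda_n^{-3/2}}{n(\log n)^{\nu}}\le C(\log N)^{-\nu},
\end{equation}
which follows from \eqref{eq:B} by splitting the sum at $n=\sqrt N$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $\sigma=-M$, where $M$ is a large integer. Until $M$ is fixed, no constant depends on it. We first show that, for suitable $F$, $\Lambda$ and $M$,
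\begin{equation}\label{eq:goal}
\liminf_{N\to\infty}\,(\log N)^{\nu}\,\E U_N>0 .
\end{equation}
We use $F=\pi$ or $F=G_+$. In both cases, \eqref{eq:U} and Lemma~\ref{lem:poisson}(a),(c) give, for any $1\le n_0\le N$,
\begin{equation}\label{eq:loss}
\E U_N\ge\kappa\,\E U_{n_0}-\sum_{n=n_0+1}^N\E(U_n^+-U_n)_+ .
\end{equation}

\emph{The case $c=2$.} Take $F=\pi$, $\Lambda=2(M+B+1)$ and $n_0=1$. By \eqref{eq:stirling}, $U_1\ge\kappa(\log N)^{-1/2}$ once $N$ is large in terms of $M$.

Consider a rebuild with $c\log S_n\le M-B-1$. By Lemma~\ref{lem:det}(b) and \eqref{eq:B}, the depths involved satisfy $-\lambda_n/2\le x_n(d)\le-1$. On this range $G<0$ and $R\ge1/2$, so $-\varphi_n$ is admissible. Hence $U_n\ge U_n^+$.

For any other rebuild, the depths involved lie in an interval of length at most $CS_n$, on which $|x_n(d)|\le CS_n$. On this interval $|\nabla\varphi_n|\le CS_n\lambda_n^{-3/2}$. The subtree has $S_n+1$ gaps both before and after the rebuild, so $U_n^+-U_n\le CS_n^3\lambda_n^{-3/2}/n$. Since $S_n\ge\kappa e^{M/c}$ for these rebuilds, \eqref{eq:mom} with $r=4$ gives
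\[
\E(U_n^+-U_n)_+\le Ce^{-M/c}\,b_n\lambda_n^{-3/2}/n .
\]
By \eqref{eq:conv} and \eqref{eq:loss}, $\E U_N\ge(\kappa-Ce^{-M/c})(\log N)^{-1/2}$. So \eqref{eq:goal} holds for large $M$.

\emph{The case $2<c<c^*$.} Take $F=G_+$, $\Lambda=1$ and $n_0=\lceil e^{\zeta M}\rceil$, where $\zeta:=2/(c-1/\log2)$. The tree $T_{n_0}$ has a gap of depth $d\le\log_2(n_0+1)$. Its slack is at least $2M-1$, so $x_{n_0}(d)\ge1$ for large $M$. Once $N$ is large in terms of $M$, we also have $x_{n_0}(d)\le\sqrt{\lambda_{n_0}}$. Then \eqref{eq:stirling} gives
\[
U_{n_0}\ge\kappa\,\Pi_{n_0}^{-1}(\log N)^{-3/2}\ge\kappa\,e^{-c\zeta M}(\log N)^{-3/2}.
\]

By \eqref{eq:B}, $\varphi_n$ vanishes on depths of slack at most $M-B$. So a rebuild with $c\log S_n\le M-B$ has $U_n=U_n^+$. In any other rebuild, each of the $S_n+1$ gaps involved has $d\le h(n)+2$ and $x_n(d)\le c\log S_n+B$. Hence $U_n^+-U_n\le CS_n^2\,n^{-\gamma}\lambda_n^{-3/2}$. Using \eqref{eq:mom} with exponent $r+2$, we obtain for every $r\ge1$ that
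\[
\E(U_n^+-U_n)_+\le C_r\,e^{-rM/c}\,\frac{\lambda_n^{-3/2}}{n(\log n)^{3/2}} .
\]
By \eqref{eq:conv} and \eqref{eq:loss},
\[
\E U_N\ge\big(\kappa e^{-c\zeta M}-C_re^{-rM/c}\big)(\log N)^{-3/2}.
\]
Choosing first $r>\max(1,c^2\zeta)$ and then $M$ large proves \eqref{eq:goal}.

\emph{Conclusion.} Fix $M$ as above. By \eqref{eq:final} and \eqref{eq:goal}, for large $N$,
\[
\sum_{y\ge0}z^{-y}\,\Prob(Y_N=y)\,F(\Lambda,\Lambda-M+y)\ge\kappa b_N .
\]
By Proposition~\ref{prop:upper}, the terms with $y>L$ sum to at most $Cb_N\sum_{y>L}(1+y)^2F(\Lambda,\Lambda-M+y)$. This is less than $\kappa b_N/2$ when $L$ is large, because $F$ decays factorially in $y$. Since $z^{-y}F\le1$, we conclude that $\Prob(Y_N\le L)\ge\kappa b_N/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:super}}\label{sec:deduce}

\begin{proof}
For the first assertion, \eqref{eq:mom} shows that $\E K_n$, $\E W_n$ and $\sum_{m\le n}\E S_m^2$ are all at most $Cnb_n$. Proposition~\ref{prop:lower} and Lemma~\ref{lem:converse} give $\E W_n\ge\kappa nb_n$. Then \eqref{eq:cs} gives $\E K_n\ge\kappa nb_n$.

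For the second assertion, $\gamma\le0$. So Lemma~\ref{lem:det}(a) and Proposition~\ref{prop:upper} give $\Prob(S_n>0)\le Cn^{-1}(\log n)^{-3/2}$. By H\"older's inequality and \eqref{eq:mom},
\[
\E S_n\le(\E S_n^4)^{1/4}\,\Prob(S_n>0)^{3/4}\le Cn^{-1}(\log n)^{-9/8},
\]
which is summable.

For the last two assertions, put
\[
m_n:=\sum_{j=1}^n\frac2{j+1},\qquad X_n:=m_n-D_n .
\]
Let $\xi_n$ be an independent Bernoulli variable with mean $2/(n+1)$. By \eqref{eq:step}, for any function $f$,
\begin{equation}\label{eq:walk}
\E f(X_n)=\E f(X_{n-1}+\E\xi_n-\xi_n)+\frac{e_n(f)}{n+1},
\end{equation}
where $e_n(f)$ is the expected change in $\sum_gf(m_n-d(g))$ caused by rebuilding at step $n$.

Suppose that $c>2$, and take $f(x)=x$. By Lemma~\ref{lem:det}(b), $|e_n(f)|\le C\,\E S_n^2$. Since $\gamma<1$, \eqref{eq:mom} shows that $\sum_n|e_n(f)|/(n+1)<\infty$. So $\E X_n$ converges. As $m_n-2\log n$ also converges, the third assertion follows.

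Suppose that $c=2$. Then $\E\xi_n=p_n$ and $X_n=Y_n+O(1)$. By Lemma~\ref{lem:det}(b), the gaps involved in a rebuild satisfy $|m_n-d|\le CS_n$. For $f(x)=x^2$ this gives $|e_n(f)|\le C\,\E S_n^3\le Cb_n$, and \eqref{eq:walk} yields $\E X_n^2\le C\log n$. For $f(x)=\cos\theta x$ with $|\theta|\le1$, it gives $|e_n(f)|\le C\theta^2b_n$. Expanding the characteristic function of $\E\xi_n-\xi_n$, we obtain
\[
\E\cos\theta X_n=\Big(1-\frac{p_n\theta^2}2\Big)\E\cos\theta X_{n-1}+O\Big(\frac{|\theta|^3}n+\frac{\theta^2}{n^2}+\frac{\theta^2}{n\sqrt{\log n}}\Big).
\]
Iterate this from $X_1=0$ up to time $N$, with $\theta=t/\sqrt{2\log N}$ and $t$ fixed. The errors sum to $o(1)$, so
\[
\E\cos\big(tX_N/\sqrt{2\log N}\big)\longrightarrow e^{-t^2/2}.
\]
Thus $X_N/\sqrt{2\log N}$, multiplied by an independent fair sign, is asymptotically standard normal. Since $X_N\ge-C$, the stated limit law follows. The second moment bound gives uniform integrability, so $\E X_N\sim\sqrt{2\log N}\,\sqrt{2/\pi}$. This proves the fourth assertion.
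\end{proof}

\section{Analysis of the Height}\label{sec:height}

\begin{theorem}\label{th:height}
For every $\alpha\in(1/2,1)$ we have $H_n/\log n\to\min(c,c^*)$ in probability.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:det}(a), $H_n\le c\log n$. The function $\varphi(d):=(c^*/2)^d$ is admissible, so \eqref{eq:step} and Lemma~\ref{lem:det}(c) give $\E\langle T_n,\varphi\rangle\le Cn^{c^*-1}$. Since $c^*-1=c^*\log(c^*/2)$, Markov's inequality gives
\[
\Prob\big(H_n\ge(c^*+\eps)\log n\big)\le Cn^{-\eps\log(c^*/2)}
\]
for every $\eps>0$. This proves the upper bound.

For the lower bound, fix $\eps>0$ and an integer $J\ge2$, and put $n_j:=\lceil n^{j/J}\rceil$. By Theorem~\ref{th:moments} with $r>1/\eps$, with probability tending to one we have $S_m\le n^\eps$ for all $m\le n$.

For $2\le j\le J$, consider the keys inserted during steps $n_{j-1}+1,\dots,n_j$ that fall in the leftmost deepest gap of $T_{n_{j-1}}$. Their number has a nonincreasing probability mass function, whose value at $0$ is $n_{j-1}/n_j$. So, with probability tending to one, there are at least $n^{1/J}/\log n$ of them. They arrive in uniformly random order. By Devroye's theorem, the ordinary search tree that they form has height at least $(c^*/J-o(1))\log n$, again with probability tending to one.

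Suppose that all these events occur. If there is no rebuild during steps $n_{j-1}+1,\dots,n_j$, then
\[
H_{n_j}\ge H_{n_{j-1}}+(c^*/J-o(1))\log n .
\]
Otherwise, let $m$ be the last of these steps with a rebuild. The height does not decrease between $m$ and $n_j$, so Lemma~\ref{lem:det}(b) gives
\[
H_{n_j}\ge h(m)-c\log S_m\ge c\Big(\frac{j-1}J-\eps\Big)\log n-1 .
\]
By induction on $j$,
\[
H_{n_j}\ge\Big(\min(c,c^*)\,\frac{j-1}J-c\eps-o(1)\Big)\log n .
\]
Take $j=J$. Since $J$ and $\eps$ were arbitrary, the result follows.
\end{proof}

\end{document}
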